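# Banach spaces that support chaotic and frequently hypercyclic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** De la Rosa, Frerick, Grivaux and Peris proved that every separable complex Banach space with an unconditional Schauder decomposition supports a chaotic and frequently hypercyclic operator. We show that such a space supports an operator satisfying the Frequent Hypercyclicity Criterion, and so does every separable complex space isomorphic to its square. For the original conclusion, a dyadic tree of projections suffices, with no bound on their norms. We also characterize the complex spaces that support a chaotic operator, a perfectly spanning operator, or an operator satisfying the Criterion. Finally, we show that Gowers' real space with an unconditional basis supports no frequently hypercyclic operator.

## 1. Introduction

Except in Theorem D and Section 6, $X$ is a separable infinite-dimensional complex Banach space. Operators are bounded, $\mathbb T$ is the unit circle, and arcs and intervals are nondegenerate. A set is *total* if its linear span is dense. An eigenvector or root vector (generalized eigenvector) is *unimodular* if its eigenvalue lies in $\mathbb T$.

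An operator $T$ is *chaotic* if it has a dense orbit and a dense set of periodic points. It is *frequently hypercyclic* if some orbit visits every nonempty open set along a set of times of positive lower density. We use two stronger forms of the latter property.

* $T$ is *perfectly spanning* if, for every countable $C\subset\mathbb T$, the eigenvectors with eigenvalues in $\mathbb T\setminus C$ are total. Such an operator is frequently hypercyclic [8] and ergodic for a Gaussian measure of full support. In cotype 2, Gaussian ergodicity conversely implies perfect spanning [2].
* $T$ satisfies the *Frequent Hypercyclicity Criterion* (FHCC) if there are a dense set $X_0$ and a map $S:X_0\to X_0$ such that, for $x\in X_0$, we have $TSx=x$ and both $\sum T^nx$ and $\sum S^nx$ converge unconditionally. Such an operator is frequently hypercyclic and chaotic [6], strongly mixing for a Gaussian measure of full support [2], and hereditarily frequently hypercyclic [1].

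### Previous results

The spectrum of a chaotic operator [5] or of a frequently hypercyclic operator [11] has no isolated points. Hence complex hereditarily indecomposable spaces support neither kind of operator.

To my knowledge, the best general existence theorem is that of De la Rosa, Frerick, Grivaux and Peris [7]: a space with an unconditional Schauder decomposition into infinitely many nonzero subspaces supports a chaotic, perfectly spanning operator. Their operators are compact perturbations of diagonal operators with Cantor spectrum. Their spectra contain no arc, so they fail the FHCC (see Section 3.4).

Two questions are posed in [7]. Which complex spaces support a chaotic, respectively a frequently hypercyclic, operator? Is there a real space with an unconditional basis that supports no frequently hypercyclic operator, and is Gowers' space $X_G$ an example?

### New results

Call $X$ *divisible* if there are nonzero closed subspaces $X_s$, indexed by finite binary words, with $X_\emptyset=X$ and $X_s=X_{s0}\oplus X_{s1}$. No bound on the projections and no convergence of expansions is required. An unconditional decomposition gives such a tree by splitting the index set repeatedly.

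The first theorem strengthens the conclusion of [7] in part (i) and weakens its hypothesis in part (ii).

**Theorem A.**

(i) *If $X$ has an unconditional Schauder decomposition, or has a nonzero complemented subspace $Y\cong Y\oplus Y$, then $X$ supports an operator satisfying the FHCC.*

(ii) *If $X$ is divisible, then $X$ supports an operator that is chaotic and perfectly spanning, hence frequently hypercyclic and Gaussian ergodic.*

It follows from three characterizations. Part (a) answers the chaotic half of the first question of [7].

**Theorem B.**

(a) *$X$ supports a chaotic operator if and only if it supports an operator whose unimodular eigenvectors are total and whose spectrum has no isolated points.*

(b) *$X$ supports a perfectly spanning operator if and only if it supports an operator with a total sequence of eigenvectors whose eigenvalues form a subset of $\mathbb T$ without isolated points. The perfectly spanning operator can then be chosen chaotic.*

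(c) *$X$ supports an operator satisfying the FHCC if and only if it supports an operator whose unimodular root vectors are total and whose spectrum contains an arc of $\mathbb T$.*

The operators in these conditions may be diagonal. For example, Motakis' space with Calkin algebra $C(\mathbb T)$ carries a diagonal operator whose entries are dense in $\mathbb T$ [10], so (c) applies. That space is indecomposable, because $C(\mathbb T)$ has no nontrivial idempotents. It is therefore not covered by [7]. I do not obtain a characterization for frequent hypercyclicity alone.

A *smooth field* for $T$ is a $C^\infty$ map $F:\mathbb T\to X$ with $TF(\lambda)=\lambda F(\lambda)$. The main construction is the following.

**Theorem C.** *Suppose that the unimodular root vectors of $A$ are total and that $\mathbb T\subset\sigma(A)$. For every $\varepsilon>0$ there is an operator $T$, with $T-A$ compact and $\|T-A\|<\varepsilon$, such that the values of its smooth fields are total. This operator satisfies the FHCC and is perfectly spanning.*

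The last theorem answers the second question of [7].

**Theorem D.** *If $T$ is frequently hypercyclic on a nonzero real Banach space, then the spectrum of its complexification is not contained in $\mathbb R$. Consequently, the real space $X_G$ supports no frequently hypercyclic operator.*

## 2. Tools

An operator is *upper semi-Fredholm* if it has closed range and finite-dimensional kernel. Equivalently, it is bounded below on some closed finite-codimensional subspace. These operators form an open set that is stable under compact perturbations, and the index is locally constant on it. Put
$$\sigma_+(A)=\{\lambda: A-\lambda\text{ is not upper semi-Fredholm}\}.$$

We use two further classical facts.

* **Kadec–Snobar.** Every $m$-dimensional subspace of a Banach space is the range of a projection of norm at most $\sqrt m$.
* **Mazur.** For each finite-dimensional $G\subset X$ there is a closed finite-codimensional subspace $Z_G$ with $\|g\|\le2\|g+z\|$ for $g\in G$, $z\in Z_G$. In particular, $\operatorname{dist}(z,G)\ge\|z\|/3$ on $Z_G$.

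We write $f\otimes v$ for the operator $x\mapsto f(x)v$.

### Blocks and shears

Let $D\subset X$ be a dense subspace with a countable Hamel basis $(b_k)_{k\ge1}$. A *block* of $A$ is a finite-dimensional $A$-invariant subspace of $D$. Call $A$ *locally finite* if $D$ is the union of its blocks. In that case every finite subset of $D$ lies in a block, and we let $\Lambda(A)$ be the set of eigenvalues of $A|_D$.

A locally finite operator is *simple* if its characteristic polynomial on every block has simple roots. Then $D$ has a Hamel basis of eigenvectors with distinct eigenvalues.

A *shear* of $A$ over a block $E$ is an operator $A+N$ with $N(X)\subset E\subset\ker N$. The two operators agree on $E$ and induce the same operator on $X/E$. So they have the same blocks containing $E$, with the same characteristic polynomials. Thus shears preserve local finiteness, simplicity, $\Lambda$, $\sigma$ and $\sigma_+$.

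An *$E$-modification* of $A$ is the result of finitely many successive shears over blocks containing $E$. It agrees with $A$ on $E$.

**Lemma 1.** *Let $A$ be locally finite and let $\Lambda(A)\subset\overline Q$, where $Q\subset\mathbb C$ has no isolated points. There is an arbitrarily small compact perturbation $A'$ of $A$ that is simple and has $\Lambda(A')\subset Q$. Moreover, every accumulation point of $\Lambda(A)$ is an accumulation point of $\Lambda(A')$.*

*Proof.* Choose blocks $0=E_0\subset E_1\subset\cdots$ with union $D$ and $\dim E_n=n$. Let $\alpha_n$ be the eigenvalue on $E_n/E_{n-1}$, so that $\Lambda(A)=\{\alpha_n:n\ge1\}$. Choose $v_n\in E_n$ and $f_n\in X^*$ of norm one, with $f_n(v_n)=1$ and $f_n|_{E_{n-1}}=0$.

Pick distinct $\beta_n\in Q$ with $|\beta_n-\alpha_n|<2^{-n}\varepsilon$, and set
$$A'=A+\sum_n(\beta_n-\alpha_n)f_n\otimes v_n.$$
Each $E_n$ is $A'$-invariant, and $A'$ acts on $E_n/E_{n-1}$ as $\beta_n$. The last assertion holds because the $\beta_n$ are distinct and $\beta_n-\alpha_n\to0$. ∎

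The next lemma adapts the idea, used in [7] and [8], of making nearby eigenvalues have nearby eigenvectors.

**Lemma 2.** *Let $A$ be simple, let $E$ be a block, and let $e\in E$ be an eigenvector whose eigenvalue $\lambda$ is not isolated in $\Lambda(A)$. For every $\varepsilon>0$ there is an $E$-modification $A'$ with $\|A'-A\|<\varepsilon$ that has an eigenvector $e'\in D$ with $\|e'-e\|<\varepsilon$ and eigenvalue different from $\lambda$.*

*Proof.* Take unit eigenvectors $y_n\in D$ with eigenvalues $\mu_n\to\lambda$, $\mu_n\neq\lambda$.

If $\liminf\operatorname{dist}(y_n,E)=0$, a subsequence converges to a unit eigenvector in $E$ with eigenvalue $\lambda$. By simplicity this is a multiple of $e$, so $A'=A$ works.

Otherwise there is $c>0$ such that, for large $n$, some $f_n\in X^*$ satisfies $f_n|_E=0$, $f_n(y_n)=c$ and $\|f_n\otimes e\|<\varepsilon$. Then $e+c^{-1}(\mu_n-\lambda)y_n$ is an eigenvector of $A+f_n\otimes e$ with eigenvalue $\mu_n$, and it tends to $e$. ∎

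**Lemma 3.** *Let $\lambda_1,\dots,\lambda_m\in\sigma_+(A)$, with repetitions allowed. There is a norm $\nu$ on $\mathbb C^m$, with $\nu(a)\ge\|a\|_\infty/4$, that has the following property. Whenever $B-A$ has finite rank, $G\subset X$ is finite-dimensional and $\eta>0$, there are $y_1,\dots,y_m\in D$ with $\|y_j\|\le2$, $\|(B-\lambda_j)y_j\|<\eta$ and*
$$\tfrac14\nu(a)\le\operatorname{dist}\Big(\sum_j a_jy_j,G\Big)\le\Big\|\sum_j a_jy_j\Big\|\le2\nu(a)\qquad(a\in\mathbb C^m).\tag{1}$$

*Proof.* Let $Z$ be a closed finite-codimensional subspace and let $\eta>0$. We can choose successively unit vectors $y_j\in Z$ with $\|(A-\lambda_j)y_j\|<\eta$ and $y_j\in Z_{\operatorname{span}(y_1,\dots,y_i)}$ for all $i<j$. Each partial sum of $\sum a_jy_j$ then has norm at most $2\|\sum a_jy_j\|$. Hence
$$\|a\|_\infty/4\le\Big\|\sum_j a_jy_j\Big\|\le\|a\|_1.$$

Let $\mathcal N(Z,\eta)$ be the set of norms $a\mapsto\|\sum a_jy_j\|$ obtained in this way. These sets have the finite intersection property. By Arzelà–Ascoli they are relatively compact for uniform convergence on the unit sphere of $\mathbb C^m$. Let $\nu$ lie in all their closures.

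Given $B,G,\eta$, take $Z=Z_G\cap\ker(B-A)$ and a norm in $\mathcal N(Z,\eta)$ between $0.9\nu$ and $1.1\nu$. The corresponding vectors satisfy (1) with constants $0.3$ and $1.1$. A sufficiently small perturbation moves them into $D$. ∎

## 3. The Frequent Hypercyclicity Criterion

### 3.1. Solving $(B-\lambda)u(\lambda)=r$ approximately

For smooth $u:\mathbb T\to X$, let $\|u\|_p$ be the largest supremum norm among the derivatives of $\theta\mapsto u(e^{i\theta})$ of order at most $p$. Constants $C_p$ depend only on $p$ and may change from line to line.

We cover the circle by $n$ arcs and attach to each a finite backward shift with weights of order $1/n$. The triangle inequality would only bound the cost of one layer of these shifts by a constant. Lemma 3 and the Kadec–Snobar theorem reduce the cost to $O(n^{-1/2})$ in every Banach space.

**Lemma 4.** *Let $A$ be locally finite and put $\Gamma=\mathbb T\cap\sigma_+(A)$. Let $E$ be a block, let $r\in E$ with $\|r\|\le1$, and let $L\ge2$ be an integer. There are an $E$-modification $B$ with $\|B-A\|\le220/L$, and smooth maps $u,\rho$ from $\mathbb T$ into finite-dimensional subspaces of $D$, such that*
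$$(B-\lambda)u(\lambda)=r+\rho(\lambda)\qquad(\lambda\in\Gamma)$$
*and, for all $p$,*
$$\|u\|_p\le C_pL^{5p+9},\qquad\|\rho\|_p\le C_pL^{5p+9}2^{-L},\qquad\dim\operatorname{span}\rho(\mathbb T)\le L^6.$$

*Proof.* We may assume $\Gamma\ne\emptyset$. Put $n=L^4$, $w=8\pi/n$ and $w_0=L^{-5}$.

Take a smooth partition of unity on $\mathbb T$ consisting of $n$ functions, each supported in an arc of length $4\pi/n$ and with $\|\cdot\|_p$-norm at most $C_pn^p$. Let $\chi_1,\dots,\chi_m$ be those whose support meets $\Gamma$, and choose $\lambda_j\in\Gamma\cap\operatorname{supp}\chi_j$. Then $m\le n$ and $\sum_j\chi_j=1$ on $\Gamma$. The function
$$t_j(\lambda)=(\lambda-\lambda_j)/w$$
satisfies $|t_j|\le1/2$ on $\operatorname{supp}\chi_j$. Let $\nu$ be the norm given by Lemma 3.

Starting from $B_{-1}=A$, we construct $B_0,\dots,B_L$. At step $l$, choose a block $G_l$ of $B_{l-1}$ containing $E$ and all vectors chosen at earlier steps. Apply Lemma 3 to $B_{l-1}$, $G_l$ and $\eta=2^{-L}$ to get $y_{1,l},\dots,y_{m,l}$. Put
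$$z_{j,l}=(B_{l-1}-\lambda_j)y_{j,l}\in D,\qquad\text{so that }\|z_{j,l}\|<2^{-L}.$$
Let $W_l\subset X/G_l$ be the span of the classes $[y_{j,l}]$, $1\le j\le m$.

For $l=0$, the functional on $W_0$ sending each $[y_{j,0}]$ to $1$ has norm at most $16m$, by (1). Hahn–Banach gives an operator $N_0$ with range $\mathbb Cr$, vanishing on $G_0$, such that
$$N_0y_{j,0}=w_0r,\qquad\|N_0\|\le16mw_0\le16/L.$$

For $l\ge1$, the linear map $W_l\to G_l$ given by $[y_{j,l}]\mapsto wy_{j,l-1}$ has norm at most $8w$. This follows from (1), because the same norm $\nu$ serves at both levels. Compose this map with the quotient map and a projection of $X/G_l$ onto $W_l$ of norm at most $\sqrt m$. We obtain $N_l$ with $N_l(X)\subset G_l\subset\ker N_l$ and
$$N_ly_{j,l}=wy_{j,l-1},\qquad\|N_l\|\le8w\sqrt m\le64\pi/L^2.$$

Set $B_l=B_{l-1}+N_l$ and $B=B_L$. Then $B$ is an $E$-modification, and $\|B-A\|\le(16+64\pi)/L\le220/L$. Later shears vanish on earlier vectors, so
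$$(B-\lambda)y_{j,l}=-wt_jy_{j,l}+z_{j,l}+\begin{cases}w_0r,&l=0,\\ wy_{j,l-1},&l\ge1.\end{cases}$$
Multiplying by $t_j^l$ and summing gives the telescoping identity
$$(B-\lambda)\sum_{l=0}^Lt_j^ly_{j,l}=w_0r-wt_j^{L+1}y_{j,L}+\sum_{l=0}^Lt_j^lz_{j,l}.$$
The required equation therefore holds with
$$u=\frac1{w_0}\sum_j\chi_j\sum_{l=0}^Lt_j^ly_{j,l},\qquad
\rho=\frac1{w_0}\sum_j\chi_j\Big(-wt_j^{L+1}y_{j,L}+\sum_{l=0}^Lt_j^lz_{j,l}\Big).$$

Leibniz' rule gives $\|\chi_jt_j^l\|_p\le C_p(Ln)^p2^{-l}$ for $0\le l\le L+1$. Since $m/w_0\le L^9$, both norm estimates follow. Finally, $\rho$ takes values in the span of $m(L+2)\le L^6$ vectors. ∎

### 3.2. Construction of the smooth fields in Theorem C

**Preparation.** Put $\Gamma=\mathbb T\cap\sigma_+(A)$ and $\Omega=\mathbb T\setminus\Gamma$. The set $\Omega$ is open in $\mathbb T$, and neither set changes under compact perturbations.

Every $\lambda\in\Omega$ is an eigenvalue of $A$. Indeed, for $\mu\notin\mathbb T$ near $\lambda$, the range of $A-\mu$ is closed and contains all unimodular root vectors. So $A-\mu$ is onto, and $\operatorname{ind}(A-\lambda)=\operatorname{ind}(A-\mu)\ge0$. If $A-\lambda$ were injective it would be invertible, contrary to $\mathbb T\subset\sigma(A)$.

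We can thus choose a dense $A$-invariant subspace $D$, spanned by countably many unimodular root vectors, such that $\Lambda(A)$ contains a dense subset of $\Omega$. Apply Lemma 1 with the dense open subset $Q=\Omega\cup\operatorname{int}_{\mathbb T}\Gamma$ of $\mathbb T$. We get a simple compact perturbation $A_1$ with $\|A_1-A\|<\varepsilon/3$. Moreover, $\Lambda(A_1)\subset Q$, and every point of $\Omega$ is an accumulation point of $\Lambda(A_1)$.

**Iteration.** Let $L_{k+1}=L_k^{14}$, with the integer $L_1\ge2$ so large that $\sum_k220L_k^{-1/2}<\varepsilon/3$. We construct operators $A_k$, increasing blocks $E_k$ of $A_k$ with $b_k\in E_k$, and smooth maps $u_i^k,\rho_i^k:\mathbb T\to E_k$ for $i\le k$. They will satisfy
$$(A_k-\lambda)u_i^k(\lambda)=b_i+\rho_i^k(\lambda)\qquad(\lambda\in\Gamma),\tag{2}$$
and $\rho_1^k,\dots,\rho_k^k$ will take values in a common subspace $R_k\subset E_k$ of dimension $d_k\le L_k^{1/2}$. Each new index is started by $u_k^k=0$ and $\rho_k^k=-b_k$. This also begins the induction, with $R_1=\mathbb Cb_1$.

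Suppose stage $k$ is complete. Every modification below is taken over a block containing $E_k$ and all vectors and ranges of maps constructed before it. Thus earlier identities remain true.

Choose an Auerbach basis $r_1,\dots,r_{d_k}$ of $R_k$, that is, a basis whose vectors and coordinate functionals have norm one. Write $\rho_i^k=\sum_sc_{i,s}r_s$, so that $\|c_{i,s}\|_p\le\|\rho_i^k\|_p$.

Apply Lemma 4 successively to each $r_s$, with $L=L_k$. The resulting operator $B$ satisfies $\|B-A_k\|\le220L_k^{-1/2}$, and we obtain maps $v_s,\tau_s$ with $(B-\lambda)v_s=r_s+\tau_s$ on $\Gamma$. For $i\le k$ put
$$u_i^{k+1}=u_i^k-\sum_sc_{i,s}v_s,\qquad\rho_i^{k+1}=-\sum_sc_{i,s}\tau_s.$$

Next, in each eigenspace of $A_k|_{E_k}$ with eigenvalue in $\Omega$, choose a unit vector. Apply Lemma 2 successively to these vectors, with approximation errors below $2^{-k}$ and total perturbation below $2^{-k}\varepsilon/3$.

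Call the result $A_{k+1}$. Let $E_{k+1}$ be a block containing $E_k$, $b_{k+1}$, and all the new vectors and ranges. Then (2) holds at stage $k+1$. The span $R_{k+1}$ of $b_{k+1}$ and the ranges of the $\tau_s$ has dimension at most
$$d_kL_k^6+1\le L_k^7=L_{k+1}^{1/2}.$$

**Convergence.** The $A_k$ converge in norm to an operator $T$, with $T-A$ compact and $\|T-A\|<\varepsilon$. Since $T=A_k$ on $E_k$ and $\bigcup_kE_k=D$, the operator $T$ is simple and $\Lambda(T)\subset Q$.

Fix $i$ and $p$. Lemma 4 gives, for $k\ge i$,
$$\|\rho_i^{k+1}\|_p\le C_pL_k^{5p+10}2^{-L_k}\|\rho_i^k\|_p,\qquad
\|u_i^{k+1}-u_i^k\|_p\le C_pL_k^{5p+10}\|\rho_i^k\|_p.$$
The first inequality shows that $\|\rho_i^k\|_p\to0$. Combining the two then gives
$$\|u_i^{k+1}-u_i^k\|_p=O\big(L_{k-1}^{15(5p+10)}2^{-L_{k-1}}\big),$$
which is summable in $k$. So $(u_i^k)_k$ converges in $C^\infty(\mathbb T,X)$. By (2) and linearity, for every $e\in D$ there is a smooth $u_e$ with
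$$(T-\lambda)u_e(\lambda)=e\qquad(\lambda\in\Gamma).\tag{3}$$

**The fields.** The eigenvectors of $T$ in $D$ span $D$. Let $e$ be one of them, with eigenvalue $\lambda_0$. It suffices to find a smooth solution of $TF(\lambda)=\lambda F(\lambda)$ near $\lambda_0$ with $F(\lambda_0)=e$, since a smooth cutoff then gives a field on $\mathbb T$.

If $\lambda_0\in\operatorname{int}_{\mathbb T}\Gamma$, then $F(\lambda)=e+(\lambda-\lambda_0)u_e(\lambda)$ works, by (3).

Suppose $\lambda_0\in\Omega$. The range of $T-\lambda_0$ is closed and contains every eigenvector with a different eigenvalue. By the applications of Lemma 2, $e$ is a limit of such eigenvectors. By simplicity, the range contains $D$, so $T-\lambda_0$ is onto. The open mapping theorem gives vectors $e_n$ with
$$e_0=e,\qquad (T-\lambda_0)e_{n+1}=e_n,\qquad\|e_n\|\le C^n\|e\|.$$
Take $F(\lambda)=\sum_n(\lambda-\lambda_0)^ne_n$.

### 3.3. End of the proof of Theorem C

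The fields are continuous and the complement of a countable set is dense in $\mathbb T$. Hence $T$ is perfectly spanning.

The passage to the FHCC is standard, but we include it. For a smooth field $F$ and $n\in\mathbb Z$, put $x_n(F)=\int_{\mathbb T}\lambda^nF(\lambda)\,dm(\lambda)$, where $m$ is normalized Lebesgue measure. Then $Tx_n(F)=x_{n+1}(F)$ and $\sum_n\|x_n(F)\|<\infty$. The vectors $x_0(F)$ form a linear subspace containing every Fourier coefficient of every smooth field. This subspace is therefore dense.

Let $(U_k)$ be a base of nonempty open sets. Inductively choose $F_k$ such that $x_0(F_k)$ lies in $U_k$ and outside the compact $T$-invariant set
$$\{0\}\cup\{x_n(F_i):i<k,\ n\in\mathbb Z\}.$$
The vectors $x_n(F_k)$, for $n\le0$ and $k\ge1$, are pairwise distinct. For different $k$ this follows from the choice just made. For a single $k$, a repetition would make $x_0(F_k)$ a nonzero periodic vector whose orbit tends to $0$.

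Let $X_0$ be the set of these vectors and put $Sx_n(F_k)=x_{n-1}(F_k)$. This verifies the FHCC. ∎

### 3.4. Proof of Theorem B(c)

Suppose $T$ satisfies the FHCC. For $x\in X_0$, the series
$$F_x(\lambda)=\sum_{n\ge0}\lambda^{-n}T^nx+\sum_{n\ge1}\lambda^nS^nx$$
converges uniformly on $\mathbb T$. It satisfies $TF_x(\lambda)=\lambda F_x(\lambda)$ and $\int F_x\,dm=x$. So the unimodular eigenvectors are total. If $x\neq0$, then $F_x$ has no zero on some arc, and this arc lies in $\sigma(T)$.

Conversely, let $A$ be as in (c). If $\mathbb T\subset\sigma(A)$, apply Theorem C. Otherwise choose $\zeta\in\mathbb T\setminus\sigma(A)$ and form the Cayley transform
$$H=i(\zeta+A)(\zeta-A)^{-1}.\tag{4}$$
Its root vectors with real eigenvalues are total, and its spectrum contains a real interval. For large $s>0$, Theorem C applies to $e^{isH}$. ∎

The operator obtained here is both chaotic and perfectly spanning.

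## 4. Chaos and perfect spanning

Call a locally finite operator $H$ *good* if:

* $\Lambda(H)\subset\mathbb R$;
* for some block $G$, the operator induced on $D/G$ is diagonalizable;
* $\sigma(H)$ has no isolated points and contains no real interval.

The block $G$ can always be enlarged, so shears preserve goodness.

Goodness is also preserved by $H\mapsto g(H)$, where $g(t)=t+q(t)$ and $q$ is a real polynomial with $|q'|<1$ on a closed disc centred at $0$ that contains $\sigma(H)$. Indeed, $g$ is injective on the disc and commutes with conjugation, so there $g(z)$ is real only when $z$ is real. This operation also preserves simplicity and the absence of isolated points in $\Lambda$.

**Lemma 5.** *Let $H$ be good, let $E$ be a block, let $x\in E$ and let $\varepsilon>0$. There are an $E$-modification $H'$ with $\|H'-H\|<\varepsilon$ and a vector $u$ with $\|u-x\|<\varepsilon$, such that $u$ is a finite sum of eigenvectors of $H'$ in $D$ with eigenvalues outside $\sigma(H|_E)$.*

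*Proof.* We use induction on the dimension of a block $W$ with $x\in W\subset E$, for all $H,E,x,\varepsilon$ simultaneously. The case $W=0$ is trivial. Otherwise choose a block $W'$ of codimension one in $W$ and a real $\lambda$ with $(H-\lambda)W\subset W'$.

Enlarging $E$ strengthens the conclusion, so we may assume that $H$ is diagonalizable on $D/E$. Put $\Phi=\sigma(H|_E)$, so that $\lambda\in\Phi$. Let $M_0$ be the span of the eigenvectors in $D$ with eigenvalues outside $\Phi$, and let $M=\overline{M_0}$.

*Claim: $\lambda\in\sigma_+(H|_M)$.*

If $v\in D$ is a root vector for $\mu$, then $(H-\mu)v\in E$. For $\mu\notin\Phi$ this forces $(H-\mu)v=0$. For $\mu\in\Phi$ it gives $(H-\mu)^{1+\dim E}v=0$. Hence $\prod_{\mu\in\Phi}(H-\mu)^{1+\dim E}$ maps $X$ into $M$, and so
$$\sigma(H)\subset\sigma(H|_M)\cup\Phi.$$
Since $\Phi$ is finite and $\sigma(H)$ has no isolated points, $\sigma(H)\subset\sigma(H|_M)$. Thus $(H-\lambda)|_M$ is not invertible, although its range contains $M_0$.

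If it were upper semi-Fredholm, it would be onto and of positive index. Every point near $\lambda$ would then be an eigenvalue of $H$, which contradicts goodness. This proves the claim.

Let $\delta>0$. The claim, applied on $M\cap Z_E$, and the density of $M_0$ give $z\in M_0$ with
$$\|(H-\lambda)z\|<\delta^2,\qquad\operatorname{dist}(z,E)>1/4.$$
Choose $f\in X^*$ with $f|_E=0$, $f(z)=\delta$ and $\|f\|\le4\delta$. Let $\widetilde H=H+f\otimes x$, which is a shear over $E$.

Write $z=\sum_jz_j$ with $z_j\in D$, $Hz_j=\mu_jz_j$ and $\mu_j\notin\Phi$. The vectors
$$u_j=z_j+f(z_j)(\mu_j-H|_E)^{-1}x$$
satisfy $\widetilde Hu_j=\mu_ju_j$. Also, $(\mu_j-H|_E)^{-1}x\equiv x/(\mu_j-\lambda)$ modulo $W'$. Therefore
$$u':=\delta^{-1}\sum_j(\mu_j-\lambda)u_j=\delta^{-1}(H-\lambda)z+x-x'$$
for some $x'\in W'$. For small $\delta$, both $\|\widetilde H-H\|$ and $\|u'+x'-x\|$ are below $\varepsilon/2$.

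Apply the induction hypothesis to $\widetilde H$ and $x'\in W'$, with tolerance $\varepsilon/2$ and a block containing $E$ and all the $u_j$. It gives $H'$ and an approximation $u''$ of $x'$. Take $u=u'+u''$. ∎

**Proposition 6.** *If there is a good operator $H_1$ on $X$, then $X$ supports a chaotic operator $T$. If moreover $H_1$ is simple and $\Lambda(H_1)$ has no isolated points, then $T$ can also be made perfectly spanning.*

*Proof.* Rescale so that $\|H_1\|<1/4$. Let $(x_k,y_k)$ be a sequence in $D\times D$ that is dense in $X\times X$. We construct good operators $H_k$ and increasing blocks $E_k$ of $H_k$, containing $b_k,x_k,y_k$, such that
$$H_{k+1}=H_k\text{ on }E_k,\qquad\|H_{k+1}-H_k\|<2^{-k-2}.$$
Each of the finitely many perturbations at stage $k$ can be made arbitrarily small.

Apply Lemma 5 to $E_k$ and $x_k$. Apply it again to $y_k$, over a block containing $E_k$ and the eigenvectors just obtained. We get an $E_k$-modification $H'$ and vectors $u_k,v_k$ within $2^{-k}$ of $x_k,y_k$. They are sums of eigenvectors of $H'$ with eigenvalues in finite real sets $U$ and $V$ respectively. The sets $U$, $V$ and $\sigma(H_k|_{E_k})$ are pairwise disjoint.

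Let $P$ be the characteristic polynomial of $H_k|_{E_k}$, which is real. For each positive integer $n$ and each $\mu\in U\cup V$, choose $\mu^{(n)}$ within $1/n$ of $\mu$, with
$$n\mu^{(n)}\in\mathbb Z\quad(\mu\in U),\qquad n\mu^{(n)}\in\mathbb Z+\tfrac12\quad(\mu\in V).$$
Lagrange interpolation gives real polynomials $q_n$ of bounded degree, with coefficients tending to $0$, such that $\mu+P(\mu)q_n(\mu)=\mu^{(n)}$ on $U\cup V$.

For a large $n=n_k$, the operator $H''=H'+P(H')q_n(H')$ is good and close to $H'$. By Cayley–Hamilton it agrees with $H_k$ on $E_k$. Furthermore,
$$e^{2\pi in_kH''}u_k=u_k,\qquad e^{2\pi in_kH''}v_k=-v_k.\tag{5}$$
Let $E'$ be a block of $H''$ containing $E_k,u_k,v_k$.

Under the additional hypothesis, we next apply Lemma 2 successively to a unit vector in each eigenspace of $H_k|_{E_k}$, with errors below $2^{-k}$. Each application uses a block containing $E'$ and the new eigenvectors already obtained. Without the additional hypothesis we omit this step.

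Call the resulting operator $H_{k+1}$. Choose a block $E_{k+1}$ containing $E'$, the new eigenvectors, and $b_{k+1},x_{k+1},y_{k+1}$.

Let $H=\lim H_k$ and $T=e^{2\pi iH}$. At each stage $H$ agrees with $H''$ on the invariant subspace $E'$, so (5) gives
$$T^{n_k}(u_k+v_k)=u_k-v_k,\qquad T^{2n_k}(u_k+v_k)=u_k+v_k.$$
The pairs $(u_k+v_k,u_k-v_k)$ are dense in $X\times X$. Thus $T$ is topologically transitive and has dense periodic points. By Birkhoff's transitivity theorem it is chaotic.

Now assume the additional hypothesis. The eigenvectors of $H$ in $D$ span $D$, and each is a limit of such eigenvectors with different eigenvalues. Since $\|H\|<1/2$, distinct real eigenvalues of $H$ give distinct eigenvalues of $T$.

Let $\Xi$ be the closure of this set of eigenvectors in $X\setminus\{0\}$. It is a Baire space consisting of unimodular eigenvectors of $T$, and each $\Xi\cap\ker(T-\lambda)$ is closed and nowhere dense in $\Xi$. Removing countably many of these sets leaves a dense subset of $\Xi$, which is total. So $T$ is perfectly spanning. ∎

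**Proof of Theorem B(a).** A periodic vector is a sum of unimodular eigenvectors, and the spectrum of a chaotic operator has no isolated points [5]. This proves necessity.

Conversely, let $A$ be as in (a), and let $D$ be spanned by a total sequence of unimodular eigenvectors. If $\sigma(A)$ contains an arc of $\mathbb T$, apply Section 3.4. Otherwise the Cayley transform (4) is defined and is good, and Proposition 6 applies. ∎

**Proof of Theorem B(b).** Let $T$ be perfectly spanning. From its set of unimodular eigenvalues, remove the countably many that are not condensation points. The remaining set $Q$ has no isolated points, and its eigenvectors are total. By separability, there is a total sequence of these eigenvectors whose eigenvalues are dense in $Q$. This proves necessity.

Conversely, let $A$ be as in (b), and let $D$ be the span of the given sequence. By Lemma 1 with $Q=\Lambda(A)$, we may assume that $A$ is simple, with $\Lambda(A)\subset\mathbb T$ still having no isolated points.

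Then $\sigma(A)$ has no isolated points. Such a point would lie outside $\Lambda(A)$, so its nonzero Riesz projection would vanish on $D$. If $\sigma(A)$ contains an arc of $\mathbb T$, apply Section 3.4. Otherwise (4) satisfies both hypotheses of Proposition 6. ∎

## 5. Proof of Theorem A

### Unconditional decompositions

Let $P_n$ be the coordinate projections and let $(\lambda_n)$ be dense in $\mathbb T$. By unconditionality, $Ax=\sum_n\lambda_nP_nx$ defines a bounded operator. It satisfies the hypotheses of Theorem C.

### Spaces isomorphic to their square

Let $X=Y\oplus Z$ with $0\ne Y\cong Y\oplus Y$. We construct an operator $A$ on $Y$ such that $\bigcup_n\ker A^n$ is dense and $\sigma(A)$ contains a disc about $0$. Theorem B(c) then applies to $I+(A\oplus0)$. The construction adapts Kakutani's weighted shift, which is a norm limit of nilpotent operators and has positive spectral radius.

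Choose operators $S_0,S_1,R_0,R_1$ on $Y$, of norm at most $M\ge1$, with
$$R_iS_j=\delta_{ij}I,\qquad S_0R_0+S_1R_1=I.$$
Put
$$\theta=(16M^2)^{-1},\qquad W_j=S_1^{j-1}S_0R_1R_0^{j-1},\qquad V_k=\sum_{j=1}^k\theta^jW_j.$$
For $0\le n<2^k$ with binary expansion $n=\sum_{i=1}^kn_i2^{i-1}$, let $J_{k,n}=S_{n_1}\cdots S_{n_k}$. For fixed $k$, the ranges of these operators span $Y$. Binary subtraction gives
$$V_kJ_{k,0}=0,\qquad V_kJ_{k,n}=w_nJ_{k,n-1}\quad(n\ge1),$$
where $w_n=\theta^{1+v_2(n)}$ and $v_2$ is the 2-adic valuation. So $V_k$ is nilpotent. Also, $w_1\cdots w_n=\theta^{n+v_2(n!)}\ge\theta^{2n}$.

The products $S_{a_1}\cdots S_{a_k}R_{c_k}\cdots R_{c_1}$ span a unital algebra $\mathcal M_k$ of dimension at most $4^k$. These algebras increase with $k$, and $W_k\in\mathcal M_k$. Let $(y_i)$ be dense in $Y$ and put $E_k=\sum_{i\le k}\mathcal M_ky_i$. Since $\dim E_k\le8^k$, there is a projection $P_k$ onto $E_k$ of norm at most $8^k$. Set
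$$A_k=\sum_{j=1}^k\theta^jW_j(I-P_j),\qquad A_0=0.$$
The $j$th term has norm at most $2^{1-j}$, so $A_k$ converges in norm to an operator $A$.

The subspace $E_k$ is $V_k$-invariant and contains the range of $A_k-V_k$. Hence it is $A_k$-invariant, and $A_k$ is nilpotent on $Y/E_k$. On $E_k$ we have $A=A_k=A_{k-1}$. By induction every $A_k$ is nilpotent. Thus $A$ is nilpotent on each $E_k$, and $\bigcup_n\ker A^n$ is dense.

Let $|\lambda|\le\theta^2/2$. Put $c_0=1$ and $c_n=\lambda^n/(w_1\cdots w_n)$, so that $|c_n|\le2^{-n}$. Since $Y$ is infinite-dimensional, there is $y\ne0$ such that
$$z=\sum_{n<2^k}c_nJ_{k,n}y$$
is annihilated by $P_1,\dots,P_k$. From $R_0^kz=y$ we get $\|y\|\le M^k\|z\|$. Moreover,
$$(A_k-\lambda)z=(V_k-\lambda)z=-\lambda c_{2^k-1}J_{k,2^k-1}y.$$
Consequently
$$\|(A-\lambda)z\|\le\big(\|A-A_k\|+2^{1-2^k}M^{2k}\big)\|z\|.$$
The factor tends to $0$ as $k\to\infty$, so $\lambda\in\sigma(A)$. This proves (i).

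### Divisible spaces

A space with a complemented divisible subspace is divisible: add the complement to every space along the branch $\emptyset,0,00,\dots$ of the tree. It follows that closed hyperplanes of a divisible space $Y=Y_0\oplus Y_1$ are divisible. Indeed, all closed hyperplanes are isomorphic, and one of them contains $Y_1$ as a complemented subspace.

Let $(x_n)_{n\ge0}$ be dense in $X$. Starting from $Y_\emptyset=X$, we construct decompositions
$$X=\operatorname{span}\{e_s:|s|<n\}\oplus\bigoplus_{|s|=n}Y_s\tag{6}$$
with every $Y_s$ divisible. Given (6), choose for each $|s|=n$ a nonzero $e_s\in Y_s$ such that the $Y_s$-component of $x_n$ is a multiple of $e_s$. By the remark on hyperplanes,
$$Y_s=\mathbb Ce_s\oplus Y_{s0}\oplus Y_{s1}$$
with $Y_{s0}$ and $Y_{s1}$ divisible. This gives the next decomposition. The $e_s$ are total, since their span contains every $x_n$.

For $n\ge1$, let $Q_n$ be the projection associated with (6) onto the sum of those $Y_s$ whose word ends in $1$. Choose $\varepsilon_n>0$ with $\sum\varepsilon_n\|Q_n\|<1$, and let $H=\sum\varepsilon_nQ_n$. Then
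$$He_s=t_se_s,\qquad t_s=\sum_{n\le|s|}s_n\varepsilon_n\in[0,1).$$
The set of all $t_s$ has no isolated points, because it contains $t_s+\varepsilon_n$ for every $n>|s|$. Theorem B(b), applied to $e^{iH}$, proves (ii). ∎

## 6. Proof of Theorem D

The method of counting zeros of an entire function attached to an orbit is due to Shkarin [11] and was developed by Beise [3]. Here we combine it with Carleman's formula. We also use the theorem of Bès [4]: if $T$ has a dense orbit on a real Banach space, then $q(T)$ has dense range for every nonzero real polynomial $q$.

Let $x$ be a frequently hypercyclic vector for $T$. Suppose that the complexification $\widetilde T$ has real spectrum. Fix a nonzero real functional $\varphi$. By Bès' theorem the functionals $\varphi\circ T^j$ are linearly independent, so the open set
$$\{y:\varphi(y)>1,\ \varphi(Ty)>1,\ \varphi(T^2y)<-1,\ \varphi(T^3y)<-1\}$$
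is nonempty. Put $a_n=\varphi(T^{2n}x)$. If $T^kx$ lies in this set and $n=\lceil k/2\rceil$, then $a_n>1$ and $a_{n+1}<-1$. Hence
$$\mathcal P=\{n\ge1:a_n>1,\ a_{n+1}<-1\}$$
has lower density $d>0$.

Choose $R>1$ with $\sigma(\widetilde T^2)\subset[0,R)$, and fix $0<\delta<1$. The domain
$$\{|\zeta|<1/2\}\cup\{0<|\zeta|<R,\ |\arg\zeta|<\delta\}$$
contains this spectrum. Its boundary consists of an arc of $|\zeta|=1/2$ and a path $\gamma$ in $\{1/2\le|\zeta|\le R,\ |\arg\zeta|\le\delta\}$. Extend $\varphi$ complex-linearly and define the entire function
$$f(z)=\frac1{2\pi i}\int_\gamma\zeta^z\,\varphi\big((\zeta-\widetilde T^2)^{-1}x\big)\,d\zeta.$$
By symmetry, $f$ is real on $\mathbb R$. The holomorphic functional calculus and a direct estimate give
$$f(n)=a_n+O(2^{-n}),\qquad|f(z)|\le CR^{\operatorname{Re}z}e^{\delta|\operatorname{Im}z|}\quad(\operatorname{Re}z\ge0).$$
So $f\not\equiv0$, and $f$ has a zero in $(n,n+1)$ for every large $n\in\mathcal P$.

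Carleman's formula [12, §3.7] states that the zeros $r_ke^{i\theta_k}$ of $f$ in the right half-plane satisfy
$$\begin{aligned}\sum_{1<r_k<r}\Big(\frac1{r_k}-\frac{r_k}{r^2}\Big)\cos\theta_k={}&\frac1{\pi r}\int_{-\pi/2}^{\pi/2}\log|f(re^{i\theta})|\cos\theta\,d\theta\\&+\frac1{2\pi}\int_1^r\Big(\frac1{t^2}-\frac1{r^2}\Big)\log|f(it)f(-it)|\,dt+O(1).\end{aligned}$$
The right side is at most $(\delta/\pi)\log r+O(1)$. The terms on the left are nonnegative. Keeping one zero for each large $n\in\mathcal P$ and summing by parts, we find that the left side is at least
$$\sum_{n\in\mathcal P,\ n\le r}\frac1n-O(1)\ge(d-o(1))\log r.$$
Thus $d\le\delta/\pi$. Since $d$ does not depend on $\delta$, this is a contradiction.

Finally, $X_G$ has an unconditional basis, and every operator on it has the form $T=\Delta+S$, with $\Delta$ diagonal and $S$ strictly singular [9, §5]. Suppose such a $T$ is frequently hypercyclic. For $\lambda\notin\mathbb R$, put $q(t)=(t-\lambda)(t-\bar\lambda)$.

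The diagonal entries of $q(\Delta)$ are at least $(\operatorname{Im}\lambda)^2$, so $q(\Delta)$ is invertible by unconditionality. Since $q(T)-q(\Delta)$ is strictly singular, $q(T)$ is Fredholm of index zero. Its range is dense by Bès' theorem, so it is invertible. Hence $\sigma(\widetilde T)\subset\mathbb R$, which is impossible by the first part. ∎
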